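\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\frb{\mathfrak{b}}
\def\tB{\widetilde{B}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Sharp upper bounds for roots of $b$-functions, via nearby cycles}
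\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given regular functions $f$ and $g$ and a log resolution of $f$, we define a filtration on the nearby cycles of $f$ and show that it bounds the roots of the $b$-function of $g\partial_t^mf^s$, together with their multiplicities. This refines the estimates of Lichtin and of Dirks and Musta\c{t}\u{a}, and the new bound can only improve on passing to a higher resolution. We prove that it is attained by the general member $g$ of any sufficiently ample ideal, and we compute the whole $b$-function of $f$ relative to such an ideal. In dimension two the bound is attained for all numerical data; an example shows that this does not extend to dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, $n$-dimensional complex variety, and let $f\in\cO_X(X)$ define a nonempty divisor $D$. The $\cD_X[s]$-module
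$$\tB_f=\cO_X[1/f,s]f^s$$
has a $\cD_X$-linear automorphism $t$, given by $h(s)f^s\mapsto h(s+1)f^{s+1}$, and one puts $\partial_t=-st^{-1}$. The \emph{$b$-function} $b_u(s)$ of a section $u$ is the monic generator of the ideal of those $b\in\C[s]$ with $b(s)u\in\cD_X\langle s,t\rangle tu$. For $u=f^s$ this is the Bernstein--Sato polynomial $b_f(s)$.

Fix a \emph{strong log resolution} $\pi\colon Y\to X$ of $f$. Thus $\pi$ is projective, it is an isomorphism over $U=X\smallsetminus D$, the variety $Y$ is smooth, and $E=(\pi^*D)_{\rm red}=\sum_iE_i$ has simple normal crossings. Fix also an effective divisor $B$ supported on $E$. We write $F=f\circ\pi$ and
$$\pi^*D=\sum_ia_iE_i,\qquad K_{Y/X}=\sum_ik_iE_i,\qquad B=\sum_ib_iE_i,\qquad \rho_i=\frac{k_i+1+b_i}{a_i}.$$
We consider nonzero global sections $g$ of the ideal $\frb=\pi_*\cO_Y(-B)$. If $g$ is given first, the best choice is $b_i=\ord_{E_i}(g)$, and we then say that $B$ is \emph{associated to $g$}.

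Kashiwara \cite{Kashiwara} used $\pi$ to prove that the roots of $b_f$ are rational, and Lichtin \cite{Lichtin} showed that they lie among the numbers $-\frac{k_i+1+\ell}{a_i}$, with $\ell\in\Z_{\geq0}$. This was extended in \cite[Theorem~1.2]{DM} as follows.

\begin{thm}[Dirks--Musta\c{t}\u{a}]\label{thm_DM}
Let $B$ be associated to $g$ and let $u=g\partial_t^mf^s$. The roots of $b_u$ are at most $-\min\{1,\min_i\rho_i-m\}$, and at most $-\min_i\rho_i$ when $m=0$. If $g=1$, each root that is not a negative integer equals $m-\frac{k_i+1+\ell}{a_i}$ for some $i$ and some $\ell\in\Z_{\geq0}$; here $E_i$ can be taken exceptional when $D$ is reduced and has smooth strict transform.
\end{thm}

Recently Lee \cite{Lee} extended Lichtin's theorem to resolutions by orbifolds, and his Theorem~1.3 shows that for every $g$, the roots of $b_{gf^s}$ have the form $-\frac{k_i+1+b_i+\ell}{a_i}$. Estimates for several functions are given in \cite{BVV} and \cite{Lee}. In all these results, every divisor on the resolution supplies candidates, so the list grows with each superfluous blow-up. Our aim is to determine which candidates are needed, and with which multiplicities.

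For $\lambda\in\Q$, let $\psi_{f,\lambda}$ be the perverse sheaf of nearby cycles of $f$ for the eigenvalue $\exp(-2\pi\sqrt{-1}\lambda)$, and let $N$ be the logarithm of the unipotent part of the monodromy. We have $\psi_{f,\lambda}=R\pi_*\psi_{F,\lambda}$. Put
$$S_\lambda=\bigcup_{\rho_i\leq\lambda}E_i,$$
let $\pi_\lambda\colon E\smallsetminus S_\lambda\to X$ be the restriction of $\pi$, and define
\begin{equation}\label{eq_def_G}
\cG_\lambda=\ker\Big(\psi_{f,\lambda}\longrightarrow{}^p\cH^0R\pi_{\lambda*}\big(\psi_{F,\lambda}\vert_{E\smallsetminus S_\lambda}\big)\Big).
\end{equation}
For an isolated singularity and $\lambda\notin\Z$, this consists of those classes in the eigenspace of the Milnor cohomology that vanish on the part of the Milnor fiber lying away from $S_\lambda$. Inside $\psi_{f,\lambda-1}=\psi_{f,\lambda}$ we have $\cG_{\lambda-1}\subseteq\cG_\lambda$. Moreover, $\cG_\lambda=0$ for $\lambda<\min_i\rho_i$ and $\cG_\lambda=\psi_{f,\lambda}$ for $\lambda\geq\max_i\rho_i$.

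For an object $\cG$ on which $N$ acts, let $\nu(\cG)$ be the least $r\geq0$ with $N^r\cG=0$. We put
$$\beta(s)=\beta_{\pi,B}(s)=\prod_{\lambda\in\Q}(s+\lambda)^{\nu(\cG_\lambda/\cG_{\lambda-1})}.$$
This polynomial depends only on the topology of the resolution and on the numbers $\rho_i$. Finally, let
$$I_\lambda=\{i\mid a_i\lambda-(k_i+1+b_i)\in\Z_{\geq0}\},$$
and let $d_\lambda$ be the largest number of divisors $E_i$, with $i\in I_\lambda$, that have a common point. Our main result is the following.

\begin{thm}\label{thm_main}
Let $g$ be a nonzero global section of $\frb$, let $m\geq0$, and let $u=g\partial_t^mf^s$.
\begin{enumerate}
\item[i)] The multiplicity of $m-\lambda$ as a root of $b_u$ is at most $\nu(\cG_\lambda)$, and it is at most $\nu(N\cG_\lambda)$ if $\lambda\in\{1,\ldots,m\}$. Moreover, $b_u(s+m)$ divides $\beta(s)\beta(s+1)\cdots\beta(s+k)$ for $k\gg0$.
\item[ii)] We have $\nu(\cG_\lambda)\leq d_\lambda$. Each root of $\beta$ equals $-\frac{k_i+1+b_i+\ell}{a_i}$ for some $i$ and some integer $\ell$ with $0\leq\ell<a_i$.
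\item[iii)] Let $\pi'=\pi\circ\sigma$ be another strong log resolution, and define $\cG'_\lambda$ using $\pi'$ and a divisor $B'\geq\sigma^*B$ (for example, take both $B$ and $B'$ associated to $g$). Then $\cG'_\lambda\subseteq\cG_\lambda$.
\end{enumerate}
\end{thm}

Keeping only the numerical information already gives a strengthening of Theorem~\ref{thm_DM}.

\begin{cor}\label{cor_numerical}
For all $g$ and $m$, every root of $b_u$ has the form $m-\frac{k_i+1+b_i+\ell}{a_i}$ with $\ell\in\Z_{\geq0}$, and the multiplicity of $m-\lambda$ is at most $d_\lambda$. If $D$ is reduced and has smooth strict transform, then for each root that is not a negative integer one can take $E_i$ exceptional.
\end{cor}

Recall that the \emph{minimal exponent} $\widetilde\alpha(f)$ is minus the largest root of $b_f(s)/(s+1)$. For $g=1$ and this particular root, a multiplicity bound of the above kind was obtained by Davis, L\H{o}rincz and Yang \cite[\S1.5]{DLY}, using Hodge theory.

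Let $\gamma(\pi,B)$ be the smallest $\lambda$ such that either $\lambda\notin\Z$ and $\cG_\lambda\neq0$, or $\lambda\in\Z$ and $N\cG_\lambda\neq0$. We put $\gamma(\pi,B)=\infty$ if there is no such $\lambda$.

\begin{cor}\label{cor_gamma}
The roots of $b_u$ are at most $-\min\{1,\gamma(\pi,B)-m\}$, and
$$\widetilde\alpha(f)\geq\gamma(\pi,0).$$
In the setting of Theorem~\ref{thm_main}iii) we have $\gamma(\pi',B')\geq\gamma(\pi,B)$. If $D$ is reduced and has smooth strict transform, then $\gamma(\pi,B)\geq\min\{\rho_i\mid E_i\text{ exceptional}\}$.
\end{cor}

This refines the bound $\widetilde\alpha(f)\geq\min\{\frac{k_i+1}{a_i}\mid E_i\text{ exceptional}\}$ of \cite[Corollary~D]{MP} and \cite{DM}. As Koll\'ar observed \cite[Remark~10.8]{Kollar}, that minimum can drop under further blow-ups, whereas $\gamma$ cannot (see Example~\ref{eg_Kollar}). We do not determine whether $\gamma(\pi,0)$ always equals $\widetilde\alpha(f)$.

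We turn to the sharpness of Theorem~\ref{thm_main}. Let $b_{\frb}(s)$ be the monic polynomial of least degree such that $b_\frb(s)\,\frb f^s\subseteq\cD_X[s]\,\frb f^{s+1}$. For $B=0$ this is $b_f(s)$.

\begin{thm}\label{thm_exact}
For $1\leq q\leq n-1$, choose $e_q\geq0$ such that $f^{e_q}$ annihilates
\begin{equation}\label{eq_obstruction}
R^q\pi_*\big(\textstyle\bigwedge^q\cT_Y(-\log E)\otimes\cO_Y(-B)\big),
\end{equation}
and let $e=\sum_qe_q$.
\begin{enumerate}
\item[i)] $b_\frb(s)$ divides $\prod_{j=0}^e\beta(s+j)$, and $\beta(s)$ divides $\prod_{j=0}^eb_\frb(s-j)$. In particular, if the sheaves \eqref{eq_obstruction} vanish, then $b_\frb=\beta$.
\item[ii)] Suppose that the sheaves \eqref{eq_obstruction} vanish and that $X$ is affine. If $g$ is a general linear combination of a set of generators of $\frb$, then $\beta$ divides $b_{gf^s}$. In every class modulo $\Z$, these two polynomials have the same largest root, with the same multiplicity.
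\end{enumerate}
\end{thm}

Since $X$ is smooth, there is an effective exceptional divisor $B_0$ such that $-B_0$ is $\pi$-ample. By Serre vanishing, the sheaves \eqref{eq_obstruction} become zero once $B$ is replaced by $B+kB_0$ with $k\gg0$. Hence for \emph{every} $f$ and \emph{every} $\pi$, the bound of Theorem~\ref{thm_main} is attained as soon as $-B$ is sufficiently ample. For $B=0$, part i) gives an explicit value for the number of shifts, which is left undetermined in Kashiwara's argument.

In dimension two no positivity is needed. Let $f,g\in\C[x,y]$ be nonzero, with $f(0)=0$. Let $\pi$ be a nonempty sequence of point blow-ups over the origin that resolves $f$ there, and let $B$ be associated to $g$. The \emph{type} of $(f,g,\pi)$ is the dual graph of $E$ near $\pi^{-1}(0)$, with one vertex for each exceptional curve and each analytic branch of $f$, labeled by the triples $(a_i,k_i,b_i)$.

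\begin{thm}\label{thm_curves}
Every type contains a triple $(f,g,\pi)$ such that, in a neighborhood of the origin, $\beta_{\pi,B}$ divides $b_{gf^s}$.
\end{thm}

The triple is the general member of an equisingular family. For $g=1$, the $b$-functions of such general members are the subject of Yano's conjecture and its extensions; see \cite{Blanco} and \cite{ACLM}. Example~\ref{eg_threefold} shows that in dimension three, even for $g=1$, adding general terms of higher weight to a weighted homogeneous polynomial need not produce all the roots of $\beta$.

The proofs use several known ideas. The direct image in Section~3 is the one of Kashiwara and Lichtin. We describe nearby cycles by localizing in $s$, as in Beilinson's construction \cite{Beilinson}, and we read off $b$-functions from filtrations on them, as Saito does in \cite{Saito}. The logarithmic Spencer complex is taken from \cite{Calderon}; a related resolution is applied to minimal exponents in \cite{CM}. Twisted cohomology of exceptional divisors was used to produce roots by Loeser \cite{Loeser}.

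Section~2 relates $b$-functions to nearby cycles and treats the normal crossing case. Theorem~\ref{thm_main} and its corollaries are proved in Section~3, and Theorem~\ref{thm_exact} in Section~4. Section~5 deals with dimensions two and three.

\section{Lattices in $\tB_f$ and nearby cycles}

Our reference for $\cD$-modules is \cite{HTT}. We will repeatedly use the relation $tQ(s)=Q(s+1)t$, for $Q\in\C[s]$.

A \emph{lattice} is a coherent $\cD_X[s]$-submodule $L\subseteq\tB_f$ such that $tL\subseteq L$ and $L\vert_U=\tB_f\vert_U$. The basic example is $L_0=\cD_X[s]f^s$, for which $t^kL_0=\cD_X[s]f^{s+k}$ for all $k\in\Z$. Every lattice $L$ satisfies
\begin{equation}\label{eq_commensurable}
t^kL_0\subseteq L\subseteq t^{-k}L_0\quad\text{for}\quad k\gg0.
\end{equation}
The first inclusion holds because $\tB_f/L$ is supported on $D$, and the second because $L$ is coherent. It follows that $L/tL$ is killed by a product of integer shifts of $b_f$. We denote by $b_L$ the minimal polynomial of $s$ on $L/tL$. Its roots are rational, and $b_{t^kL}(s)=b_L(s+k)$.

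\begin{eg}\label{eg_Lu}
Let $u=g\partial_t^mf^s$ with $g\neq0$, and let $L_u=\cD_X\langle s,t\rangle u$. Since $t\partial_t=-(s+1)$, we have $t^m\partial_t^m=(-1)^mp(s)$, where $p(s)=(s+1)\cdots(s+m)$. Therefore
\begin{equation}\label{eq_Lu}
t^mL_u=\sum_{j\geq0}\cD_X[s]\,p(s+j)\,gf^{s+j}.
\end{equation}
This is a quasi-coherent submodule of $L_0$, so it is coherent. Conjugation by $f^s$ is an automorphism of $\cD_U[s]$ and $\cO_U$ is a simple $\cD_U$-module, so $\cD_U[s]gf^{s+j}=\tB_f\vert_U$. As the polynomials $p(s+j)$ have no common root, $t^mL_u$ is a lattice, and hence so is $L_u$. We have $b_u=b_{L_u}$ by \cite[Remark~3.1]{DM}. Similarly, $L_\frb=\cD_X[s]\,\frb f^s$ is a lattice and $b_\frb=b_{L_\frb}$.
\end{eg}

For $\lambda\in\Q$, the subscript $(\lambda)$ denotes localization at the prime ideal $(s+\lambda)$ of $\C[s]$. Let $L$ be a lattice. Since $b_L(s+k)$ kills $t^kL/t^{k+1}L$, the module $(t^kL)_{(\lambda)}$ is independent of $k$ for $k\gg0$, and by \eqref{eq_commensurable} it is also independent of $L$. We denote it by $\cK_{f,\lambda}$. For the same reason, $(t^{-k}L)_{(\lambda)}=(\tB_f)_{(\lambda)}$ for $k\gg0$. We put
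$$\Psi_{f,\lambda}=(\tB_f)_{(\lambda)}/\cK_{f,\lambda},\qquad G_\lambda(L)=L_{(\lambda)}/\cK_{f,\lambda}\subseteq\Psi_{f,\lambda}.$$
The operator $N=s+\lambda$ is nilpotent on $\Psi_{f,\lambda}$. The map $t$ induces an isomorphism $\Psi_{f,\lambda-1}\to\Psi_{f,\lambda}$ commuting with $N$, and we use it to identify these modules. Then
$$G_{\lambda-1}(L)=G_\lambda(tL)\subseteq G_\lambda(L).$$

Taking for $L$ a term of the $V$-filtration shows that $\Psi_{f,\lambda}={\rm Gr}_V^\lambda\tB_f$. By the theorem of Malgrange \cite{Malgrange} and Kashiwara \cite{Kashiwara2}, this is a regular holonomic $\cD_X$-module that corresponds to $\psi_{f,\lambda}$ under the Riemann--Hilbert correspondence. The two operators denoted $N$ agree up to a nonzero constant.

\begin{lem}\label{lem_lattices}
Let $L'\subseteq L$ be lattices.
\begin{enumerate}
\item[i)] The multiplicity of $-\lambda$ as a root of $b_L$ is $\nu\big(G_\lambda(L)/G_{\lambda-1}(L)\big)$.
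\item[ii)] If $t^kL\subseteq L'$, then $b_{L'}(s)$ divides $\prod_{j=0}^kb_L(s+j)$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), note that $(L/tL)_{(\lambda)}=G_\lambda(L)/G_{\lambda-1}(L)$. The product in ii) maps $L$ into $t^{k+1}L$, hence it maps $L'$ into $tL'$.
\end{proof}

On the resolution we consider the lattice
$$M=\cD_Y[s]\cdot\cO_Y(-K_{Y/X}-B)F^s\subseteq\tB_F.$$
We write $(*S_\lambda)$ for localization along the divisor $S_\lambda$.

\begin{lem}\label{lem_snc}
For every $\lambda\in\Q$, the following hold:
\begin{enumerate}
\item[i)] $\nu\big(G_\lambda(M)\big)\leq d_\lambda$.
\item[ii)] $G_\lambda(M)=G_{\lambda-1}(M)$, unless $\lambda=\rho_i+\ell/a_i$ for some $i$ and some integer $\ell$ with $0\leq\ell<a_i$.
\item[iii)] The sequence $0\to G_\lambda(M)\to\Psi_{F,\lambda}\to\Psi_{F,\lambda}(*S_\lambda)\to0$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
We work near a point of $Y$. Let $J$ index the components of $E$ through this point, and choose coordinates such that $E_i$ is defined by $y_i$ for $i\in J$. Then $F=v\prod_{i\in J}y_i^{a_i}$, with $v$ invertible. Put $c_i=k_i+b_i$ and $w=\prod_{i\in J}y_i^{c_i}\cdot F^s$, so that $t^kM=\cD_Y[s]F^kw$. The operators $\delta_i=\partial_{y_i}-s\,\partial_{y_i}(v)/v$ satisfy
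\begin{equation}\label{eq_delta}
\delta_i(y^\mu w)=(a_is+c_i+\mu_i)\,y_i^{-1}y^\mu w\quad\text{for}\quad i\in J,\ \mu\in\Z^J.
\end{equation}
Applying $\prod_{i\in J}\delta_i^{ka_i}$ to $v^{-k}F^kw$, we see that $M/t^kM$ is killed by
$$\prod_{i\in J}\prod_{j=1}^{ka_i}(a_is+c_i+j).$$
The case $k=1$ gives ii). For each $i$, at most one of the factors vanishes at $-\lambda$, and this can only happen if $i\in I_\lambda$. Taking $k\gg0$, we find that $N^{|J\cap I_\lambda|}$ kills $G_\lambda(M)$ near our point. This proves i), and it shows that $G_\lambda(M)$ is supported on $S_\lambda$.

Suppose now that $i\in J$ and $\rho_i\leq\lambda$. Then $a_i\lambda>c_i$, so $a_is+c_i-j$ does not vanish at $-\lambda$ for any $j\geq0$. By \eqref{eq_delta} and induction, $y_i^{-j}w\in M_{(\lambda)}$ for all $j\geq0$. Since $y_i^{-1}\cD_Y\subseteq\sum_j\cD_Yy_i^{-j}$, multiplication by $y_i$ is bijective on $M_{(\lambda)}$. It is thus also bijective on
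$$(\tB_F)_{(\lambda)}/M_{(\lambda)}=\Psi_{F,\lambda}/G_\lambda(M).$$
This quotient therefore coincides with its localization along $S_\lambda$. As $G_\lambda(M)(*S_\lambda)=0$, that localization is $\Psi_{F,\lambda}(*S_\lambda)$, which proves iii).
\end{proof}

\section{Proof of the main theorem}

Let $\pi_+$ be the derived direct image for $\cD$-modules. The operators $s$ and $t$ act on direct images by functoriality. The functor $\pi_+$ commutes with localization in $s$ and, $\pi$ being proper, it preserves coherence over $\cD[s]$. Both $\tB_F$ and $\tB_f$ are direct images of $\cO_U[s]f^s$ by affine open immersions, so $\pi_+\tB_F=\tB_f$. From now on, we put
$$L={\rm Im}\big(\cH^0\pi_+M\to\tB_f\big).$$

\begin{prop}\label{prop_L}
The module $L$ is a lattice containing $L_\frb$. For every $\lambda\in\Q$ we have $\pi_+\Psi_{F,\lambda}=\Psi_{f,\lambda}$, and
\begin{equation}\label{eq_GL}
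G_\lambda(L)={\rm Im}\big(\cH^0\pi_+G_\lambda(M)\to\Psi_{f,\lambda}\big)=\ker\big(\Psi_{f,\lambda}\to\cH^0\pi_+\Psi_{F,\lambda}(*S_\lambda)\big).
\end{equation}
In particular, $G_\lambda(L)$ corresponds to $\cG_\lambda$, and $b_L=\beta$.
\end{prop}

\begin{proof}
The module $L$ is coherent over $\cD_X[s]$, it is preserved by $t$, and it agrees with $\tB_f$ over $U$. Hence it is a lattice.

Let $dx$ be a local generator of $\omega_X$ and $h$ a local section of $\frb$. Then $\pi^*(h\,dx)F^s$ is a section of the right $\cD_Y$-module $\omega_Y\otimes M$. The section $1$ of the transfer module $\cD_{Y\to X}=\pi^*\cD_X$ induces a map
$$\pi_*(\omega_Y\otimes M)\to\omega_X\otimes\cH^0\pi_+M\to\omega_X\otimes\tB_f.$$
The image of our section agrees with $dx\otimes hf^s$ over $U$. Since $\tB_f$ has no $f$-torsion, the two agree everywhere. Thus $L_\frb\subseteq L$.

By \eqref{eq_commensurable}, the quotient $\tB_F/M$ is a torsion $\C[s]$-module. Hence so are the modules $\cH^j\pi_+M$, for $j\neq0$, and the kernel of $\cH^0\pi_+M\to L$. Being coherent over $\cD_X[s]$, they are all killed by a single nonzero polynomial. It follows that $\pi_+(M_{(\lambda-k)})=L_{(\lambda-k)}$ for $k\gg0$. Applying $t^k$, we obtain
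$$\pi_+\cK_{F,\lambda}=\cK_{f,\lambda},$$
and therefore $\pi_+\Psi_{F,\lambda}=\Psi_{f,\lambda}$, compatibly with $N$ and $t$.

Since $\cH^1\pi_+\cK_{F,\lambda}=0$, the map $\cH^0\pi_+M_{(\lambda)}\to\cH^0\pi_+G_\lambda(M)$ is surjective. This gives the first equality in \eqref{eq_GL}. The second one follows by applying $\pi_+$ to the sequence in Lemma~\ref{lem_snc}iii).

The Riemann--Hilbert correspondence commutes with direct images, and it takes localization along $S_\lambda$ to the derived direct image from the complement of $S_\lambda$. It thus takes the kernel in \eqref{eq_GL} to the one in \eqref{eq_def_G}. The equality $b_L=\beta$ now follows from Lemma~\ref{lem_lattices}i).
\end{proof}

In what follows we identify $\cG_\lambda$ with $G_\lambda(L)$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $L'=t^mL_u$, so that $b_{L'}(s)=b_u(s+m)$. By \eqref{eq_Lu} and Proposition~\ref{prop_L}, we have $L'\subseteq L$. The divisibility in i) then follows from \eqref{eq_commensurable} and Lemma~\ref{lem_lattices}ii). By Lemma~\ref{lem_lattices}i), the multiplicity of $m-\lambda$ as a root of $b_u$ is at most $\nu(G_\lambda(L'))$, which is at most $\nu(\cG_\lambda)$.

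Suppose that $\lambda\in\{1,\ldots,m\}$. By \eqref{eq_Lu}, the module $G_\lambda(L')$ is generated by the classes of $p(s+j)gf^{s+j}$, for $j\geq0$. The class of $gf^{s+j}$ lies in $G_\lambda(t^jL)=\cG_{\lambda-j}$. If $j\geq\lambda$, this module is zero, because all $\rho_i$ are positive. If $j<\lambda$, then $s+\lambda$ divides $p(s+j)$. Hence $G_\lambda(L')\subseteq N\cG_\lambda$, which completes the proof of i).

Part ii) follows from the first equality in \eqref{eq_GL} and from parts i) and ii) of Lemma~\ref{lem_snc}.

For iii), write $\sigma\colon Y'\to Y$ and use primes for the objects attached to $\pi'$ and $B'$. The pair $(Y,E)$ is log canonical, so $K_{Y'/Y}+E'\geq\sigma^*E$. Therefore
$$\sum_j\rho'_ja'_jE'_j=K_{Y'/X}+E'+B'\geq\sigma^*(K_{Y/X}+E+B)=\sigma^*\Big(\sum_i\rho_ia_iE_i\Big).$$
We also have $\sum_ja'_jE'_j=\sigma^*(\sum_ia_iE_i)$. Hence $\rho'_j$ is at least the minimum of the $\rho_i$ over those $i$ with $\sigma(E'_j)\subseteq E_i$. It follows that $S'_\lambda\subseteq\sigma^{-1}(S_\lambda)$.

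By Proposition~\ref{prop_L} applied to $\sigma$, we have $\sigma_+\Psi_{F',\lambda}=\Psi_{F,\lambda}$, and thus
$$\sigma_+\Psi_{F',\lambda}\big(*\sigma^{-1}(S_\lambda)\big)=\Psi_{F,\lambda}(*S_\lambda).$$
The map whose kernel is $\cG_\lambda$ therefore factors as
$$\Psi_{f,\lambda}\to\cH^0\pi'_+\Psi_{F',\lambda}(*S'_\lambda)\to\cH^0\pi_+\Psi_{F,\lambda}(*S_\lambda),$$
and the kernel of the first arrow is $\cG'_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_numerical}]
The first assertion follows from parts i) and ii) of the theorem, since $d_\lambda=0$ when $I_\lambda$ is empty. Suppose that $D$ is reduced with smooth strict transform, that $m-\lambda$ is a root, and that no $E_i$ with $i\in I_\lambda$ is exceptional. The non-exceptional components are disjoint and have $a_i=1$. Hence $\lambda$ is a positive integer and $d_\lambda=1$, so $N\cG_\lambda=0$. Part i) then forces $\lambda\geq m+1$, and the root is a negative integer.
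\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_gamma}]
Let $m-\lambda>-1$ be a root of $b_u$. Then $0<\lambda<m+1$, and Theorem~\ref{thm_main}i) gives $\lambda\geq\gamma(\pi,B)$. This is the first assertion.

By \cite[Proposition~6.12]{MP}, if $-\lambda$ is a root of $b_f(s)/(s+1)$, then $m-\lambda$ is a root of $b_{\partial_t^mf^s}$ for every $m\geq0$. Taking $m\geq\lambda$ gives $\lambda\geq\gamma(\pi,0)$, so $\widetilde\alpha(f)\geq\gamma(\pi,0)$.

Monotonicity follows from Theorem~\ref{thm_main}iii). For the last assertion, suppose that $\lambda<\rho_i$ for all exceptional $E_i$. As in the previous proof, $d_\lambda=0$ if $\lambda\notin\Z$, and $d_\lambda\leq1$ if $\lambda\in\Z$. We conclude by Theorem~\ref{thm_main}ii).
\end{proof}

\begin{eg}\label{eg_Kollar}
Let $f\in\C[x_1,\ldots,x_n]$ be homogeneous of degree $d$, with $2\leq d<n$, and with an isolated singularity. Blow up the origin, and then blow up $j$ times the intersection of the newest exceptional divisor with the strict transform of $D$. The minimum of $\frac{k_i+1}{a_i}$ over the exceptional divisors is $\frac{n+j}{d+j}$, which tends to $1$. On the other hand, Corollary~\ref{cor_gamma} gives $\gamma(\pi,0)=\widetilde\alpha(f)=n/d$ for all $j$.
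\end{eg}

\section{Sharpness of the bound}

To compare $L$ with $L_\frb$, we compute $\pi_+M$ from a resolution. Let $\cT=\cT_Y(-\log E)$ and
$$P=\big(\pi^*\omega_X\otimes\cO_Y(-B)\big)[s]F^s\subseteq\omega_Y\otimes M.$$
This is an invertible $\cO_Y[s]$-module which generates $\omega_Y\otimes M$ over $\cD_Y$. It is preserved by $t$ and by the right action of $\cT$. We let $\cT$ act on $P\otimes_{\cO_Y}\cD_Y$ by
$$(\eta\otimes Q)\xi=\eta\xi\otimes Q-\eta\otimes\xi Q.$$
Let $C^\bullet$ be the Spencer complex of this action, so that
$$C^{-q}=\big(P\otimes_{\cO_Y}\textstyle\bigwedge^q\cT\big)\otimes_{\cO_Y}\cD_Y.$$
It is a complex of locally free right $\cD_Y[s]$-modules, on which $t$ acts through $P$.

\begin{lem}\label{lem_Spencer}
The map $\eta\otimes Q\mapsto\eta Q$ makes $C^\bullet$ a resolution of $\omega_Y\otimes M$.
\end{lem}

\begin{proof}
We use coordinates as in Lemma~\ref{lem_snc}. Let $\xi_i=y_i\partial_{y_i}$ for $i\in J$, and $\xi_i=\partial_{y_i}$ for the other coordinates. These commuting vector fields form a basis of $\cT$. After we choose a generator of $P$, the complex $C^\bullet$ becomes the Koszul complex of left multiplication on $\cD_Y[s]$ by $n$ commuting operators
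$$\theta_i=\xi_i+s\,\xi_i(F)/F+h_i,\qquad\text{with}\quad h_i\in\cO_Y.$$

Filter $\cD_Y[s]$ by order, giving $s$ order one. Let $W\subseteq T^*Y\times\A^1$ be the subscheme defined by the symbols of the $\theta_i$. Over $Y\smallsetminus E$, it has dimension $n+1$. Over $E_i$, the symbol of $\theta_i$ is $a_is$. Hence on the part of $W$ lying over $E$, both $s$ and the symbols of all the $\xi_j$ vanish, so this part has dimension at most $n$. Thus $W$ is a complete intersection with no component over $E$, and $F$ is a nonzerodivisor on $\cO_W$.

It follows that the associated graded complex of $C^\bullet$ is a resolution of $\cO_W$. Therefore $C^\bullet$ is exact in negative degrees and ${\rm Gr}\,\cH^0(C^\bullet)=\cO_W$. In particular, $\cH^0(C^\bullet)$ has no $F$-torsion. The surjection $\cH^0(C^\bullet)\to\omega_Y\otimes M$ is an isomorphism over $Y\smallsetminus E$, where both sides are invertible $\cO_Y[s]$-modules. Hence it is an isomorphism.
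\end{proof}

\begin{prop}\label{prop_effective}
With $e$ as in Theorem~\ref{thm_exact}, we have $t^eL\subseteq L_\frb\subseteq L$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_Spencer}, we have $\omega_X\otimes\pi_+M=R\pi_*(C^\bullet\otimes_{\cD_Y}\pi^*\cD_X)$. The stupid filtration of $C^\bullet$ and the projection formula give a spectral sequence
$$E_1^{-q,r}=\Big(\omega_X\otimes R^r\pi_*\big(\textstyle\bigwedge^q\cT\otimes\cO_Y(-B)\big)\Big)[s]\otimes_{\cO_X}\cD_X\ \Longrightarrow\ \omega_X\otimes\cH^{r-q}\pi_+M.$$
The operator $t$ acts on it. On $E_1$ it acts through the factor in front of $\cD_X$, by $\eta(s)\mapsto f\eta(s+1)$. Hence $t^{e_q}$ kills $E_1^{-q,q}$ for $1\leq q\leq n-1$, while $E_1^{-n,n}=0$.

The cokernel of the edge map $E_1^{0,0}\to\omega_X\otimes\cH^0\pi_+M$ has a filtration whose graded pieces are subquotients of the $E_1^{-q,q}$ with $q\geq1$. It is thus killed by $t^e$. By the proof of Proposition~\ref{prop_L}, the image of $E_1^{0,0}$ in $\omega_X\otimes\tB_f$ is $\omega_X\otimes L_\frb$. This gives $t^eL\subseteq L_\frb$.
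\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
Recall that $b_L=\beta$. For i), apply Lemma~\ref{lem_lattices}ii), with $k=e$, to the inclusions $L_\frb\subseteq L$ and $t^eL\subseteq L_\frb$.

In ii) we have $L=L_\frb$. Let $g_1,\ldots,g_r$ generate $\frb$, so that the classes of the $g_jf^s$ generate $L/tL$ over $\cD_X[s]$. If $-\lambda$ is a root of $\beta$, then $\beta(s)/(s+\lambda)$ does not kill $L/tL$. Hence
$$\Big\{c\in\C^r\ \Big\vert\ \frac{\beta(s)}{s+\lambda}\sum_jc_jg_jf^s\in tL\Big\}$$
is a proper linear subspace of $\C^r$. If $g=\sum_jc_jg_j$ with $c$ outside these finitely many subspaces, then the annihilator in $\C[s]$ of the class of $gf^s$ in $L/tL$ is generated by $\beta$. This annihilator contains $b_{gf^s}$, so $\beta$ divides $b_{gf^s}$.

Finally, fix a class modulo $\Z$. If $\cG_\lambda=0$ for all $\lambda$ in it, neither polynomial has a root $-\lambda$ with $\lambda$ in this class. Otherwise, let $\lambda$ be the smallest element of the class with $\cG_\lambda\neq0$. Then $-\lambda$ is the largest root of $\beta$ in $-\lambda+\Z$, and its multiplicity is $\nu(\cG_\lambda)$. By Theorem~\ref{thm_main}i), the polynomial $b_{gf^s}$ has no larger root in $-\lambda+\Z$, and its multiplicity at $-\lambda$ is at most $\nu(\cG_\lambda)$.
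\end{proof}

\section{Dimensions two and three}

For a plane curve, the sheaf \eqref{eq_obstruction} need not vanish. We will see that it does vanish on the total space of a large enough equisingular family.

The morphisms $\Pi$ below are projective and birational, between smooth varieties, with fibers of dimension at most one. Hence $R^q\Pi_*=0$ for $q\geq2$, and $R^1\Pi_*$ is right exact on coherent sheaves. Since $R^1\Pi_*\cO=0$, this functor vanishes on all $\Pi$-generated coherent sheaves. Furthermore, every $\Pi$-nef line bundle is $\Pi$-generated, by \cite[Theorem~12.1]{Lipman}.

\begin{lem}\label{lem_family}
Let $\pi$ be a nonempty sequence of point blow-ups over $0\in\A^2$. There are a smooth irreducible variety $T$ and a composition $\Pi\colon\cY\to\A^2\times T$ of blow-ups along sections over $T$, such that each fiber over $T$ is a sequence of blow-ups with the same combinatorics as $\pi$, and the reduced exceptional divisor $\cE_0$ satisfies
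$$R^1\Pi_*\cT_\cY(-\log\cE_0)=0.$$
\end{lem}

\begin{proof}
We argue by induction on the number of blow-ups. For the first one, take $T$ to be a point. The logarithmic tangent sheaf is then generated by the lifts of the linear vector fields.

Suppose that $\Pi$ has been constructed for the earlier blow-ups. If the next center is the intersection of two exceptional curves, we blow up the corresponding section. The new logarithmic tangent sheaf is the pull-back of the old one, so the vanishing persists.

Otherwise the center lies on a single exceptional curve. Let $T'$ be the corresponding component of $\cE_0$, with the other components removed. It is irreducible and smooth over $T$. Let $\Pi'\colon\cY'\to\A^2\times T'$ and $\cE'_0$ be obtained by base change, and let $\Sigma\subseteq\cE_0'$ be the diagonal section. We have an exact sequence
$$0\to\cV\to\cT_{\cY'}(-\log\cE'_0)\to\cT_\cY(-\log\cE_0)\otimes\cO_{\cY'}\to0,$$
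where $\cV$ is the pull-back of $\cT_{T'/T}$. By flat base change and induction, $R^1\Pi'_*$ vanishes on the middle term.

The middle term surjects onto the normal bundle $\cN$ of $\Sigma$ in $\cE'_0$. Let $\cT'$ be the kernel. The map $\cV\vert_\Sigma\to\cN$ is an isomorphism and $\Pi'$ embeds $\Sigma$ in $\A^2\times T'$, so $\Pi'_*\cV\to\Pi'_*\cN$ is surjective. Therefore $R^1\Pi'_*\cT'=0$.

Let $\sigma$ be the blow-up of $\Sigma$. We have $R^1\sigma_*\sigma^*\cT'=0$, and the cokernel of $\cT'\to\sigma_*\sigma^*\cT'$ is supported on $\Sigma$. It follows that $R^1(\Pi'\circ\sigma)_*\sigma^*\cT'=0$. Choose coordinates $x,y,z_1,z_2,\ldots$ in which $\cE'_0$ is given by $x=0$ and $\Sigma$ by $x=y=0$. Then $\cT'$ is generated by $x\partial_x$, $x\partial_y$, $y\partial_y$, and the $\partial_{z_j}$. A computation in the two charts of $\sigma$ shows that these vector fields lift to generators of the new logarithmic tangent sheaf. That sheaf is thus a quotient of $\sigma^*\cT'$, and $\Pi'\circ\sigma$ has the required property.
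\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_curves}]
Start with any triple $(f,g,\pi)$ of the given type, and take $\Pi$ as in Lemma~\ref{lem_family}, with $T$ affine.

\smallskip
\noindent\emph{Step 1: the family of functions.} Let $\Gamma_1,\ldots,\Gamma_r$ be the analytic branches of $f$ at the origin. Let $a'_j$ and $b'_j$ be the orders of $f$ and $g$ along $\Gamma_j$, and put $\Gamma_0={\rm div}(g)-\sum_{j\geq1}b'_j\Gamma_j$. For $0\leq j\leq r$, let $\cC_j$ be the divisor on $\cY$ that corresponds to the exceptional part of $\pi^*\Gamma_j$. The degrees of $-\cC_j$ on the exceptional curves are those of the strict transform of $\Gamma_j$. Hence $\cO_\cY(-\cC_j)$ is $\Pi$-nef, and thus $\Pi$-generated.

Choose finitely many generators $h_{jk}$ of each ideal $\Pi_*\cO_\cY(-\cC_j)$. Replace $T$ by its product with an affine space with coordinates $z_{jk}$, and put
$$\mathbf h_j=\sum_kz_{jk}h_{jk},\qquad\mathbf f=\prod_{j\geq1}\mathbf h_j^{a'_j},\qquad\mathbf g=\mathbf h_0\prod_{j\geq1}\mathbf h_j^{b'_j}.$$
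Write $\Pi^*{\rm div}(\mathbf h_j)=\cC_j+\cZ_j$. By Bertini's theorem, after shrinking $T$, the divisor $\cE_0+\sum_{j\geq0}\cZ_j$ is reduced, with simple normal crossings on every fiber. Each fiber $(f_\tau,g_\tau,\pi_\tau)$ then has the given type.

Let $\cX\subseteq\A^2\times T$ be the complement of the images of the $\cZ_j\cap\cZ_{j'}$, for $j\neq j'$. It is an open subset containing $\{0\}\times T$, and we restrict $\Pi$ over it. Then $\Pi$ is a strong log resolution of $\mathbf f$, with reduced total transform $\cE=\cE_0+\sum_{j\geq1}\cZ_j$. The divisor associated to $\mathbf g$ is
$$\cB=\cC_0+\sum_{j\geq1}b'_j\,\Pi^*{\rm div}(\mathbf h_j).$$
Let $\mathbf M$ and $\mathbf L$ be the lattices attached to these data in Sections 2 and 3.

\smallskip
\noindent\emph{Step 2: we have $\mathbf L=\cD_\cX[s]\,\mathbf g\mathbf f^s$.} Consider the exact sequence
$$0\to\cT_\cY(-\log\cE)\to\cT_\cY(-\log\cE_0)\to\bigoplus_{j\geq1}\cO_{\cZ_j}(-\cC_j)\to0,$$
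in which $\cO_{\cZ_j}(-\cC_j)$ is the normal bundle of $\cZ_j$. The vector field $\partial/\partial z_{jk}$ maps to $h_{jk}$ in the $j$th summand. These sections generate $\Pi_*\cO_{\cZ_j}(-\cC_j)$, because $R^1\Pi_*\cO_\cY=0$. Using Lemma~\ref{lem_family}, we get $R^1\Pi_*\cT_\cY(-\log\cE)=0$.

The line bundle $\cO_\cY(-\cB)\simeq\cO_\cY(-\cC_0)$ is $\Pi$-generated, so the vanishing persists after tensoring with it. By Proposition~\ref{prop_effective}, the lattice $\mathbf L$ is generated by $\Pi_*\cO_\cY(-\cB)\mathbf f^s$. This $\cO_\cX$-module is generated by the sections $\partial_{z_{0k}}(\mathbf g\mathbf f^s)$, which proves the claim.

\smallskip
\noindent\emph{Step 3: specialization.} Generic freeness, applied to the graded module of a good filtration, shows the following. Given a coherent $\cD[s]$-module on $\cX$ or $\cY$, after shrinking $T$, its sections over the members of a finite affine cover are projective $\cO(T)$-modules. We apply this to $\mathbf M/t\mathbf M$, to $\mathbf L/t\mathbf L$, and to the $\cH^j\Pi_+\mathbf M$.

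The module $\tB_{\mathbf f}/\mathbf L$ is filtered by copies of $\mathbf L/t\mathbf L$, so it is flat over $T$. Hence $\mathbf L$ is flat over $T$, and its fiber at $\tau$ embeds in $\tB_{f_\tau}$. The same holds for $\mathbf M$.

Vector fields on $T$ lift locally to logarithmic vector fields on $\cY$. Therefore the defining generators of $\mathbf M$ already generate it over the relative operators $\cD_{\cY/T}[s]$, and the fiber of $\mathbf M$ is the lattice $M_\tau$ attached to $(f_\tau,g_\tau,\pi_\tau)$. By base change \cite[Theorem~1.7.3]{HTT} and flatness, the fiber of $\cH^0\Pi_+\mathbf M$ is $\cH^0\pi_{\tau+}M_\tau$. Hence the fiber of $\mathbf L$ is $L_\tau$, and that of $\mathbf L/t\mathbf L$ is $L_\tau/tL_\tau$. In particular, $b_{L_\tau}$ divides $b_{\mathbf L}$.

By Step 2, no proper divisor of $b_{\mathbf L}$ kills the class of $\mathbf g\mathbf f^s$ in $\mathbf L/t\mathbf L$. A nonzero element of a projective $\cO(T)$-module is nonzero in the general fiber. Thus for general $\tau$, the annihilator in $\C[s]$ of the class of $g_\tau f_\tau^s$ in $L_\tau/tL_\tau$ is generated by $b_{\mathbf L}$. This annihilator contains $b_{g_\tau f_\tau^s}$. By Proposition~\ref{prop_L}, the polynomial $\beta$ of the fiber is $b_{L_\tau}$, so it divides $b_{g_\tau f_\tau^s}$.

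These two polynomials were computed on the fiber of $\cX$. At any zero of $f_\tau$ on this fiber other than the origin, $f_\tau$ and $g_\tau$ are, up to units, $y^{a'_j}$ and $y^{b'_j}$ for some $j\geq1$ and some local coordinate $y$. Points of each such kind occur in every neighborhood of the origin. Hence neither polynomial changes when we shrink to such a neighborhood.
\end{proof}

\begin{eg}\label{eg_threefold}
Give $x_1,x_2,x_3$ the weights $(w_1,w_2,w_3)=(72,45,40)$, and let
$$f=x_1^5+x_2^8+x_3^9+h,$$
where $h$ is an arbitrary linear combination of monomials of weight $>360$. We work near the origin. All these functions have a common toric strong log resolution $\pi$, which is an isomorphism away from the origin. It contains the divisor $E_0$ given by the weights, with $a_0=360$ and $k_0+1=157$. Let $\lambda=158/360$. We claim that for every $h$, the number $-\lambda$ is a root of $\beta_{\pi,0}$ but not of $b_f$.

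Let $\mu\in\lambda+\Z$. The corresponding eigenvalue has order $180$. Since $5$, $8$, and $9$ are pairwise coprime, the monodromy has simple eigenvalues, so $\psi_{f,\mu}$ is a skyscraper sheaf whose stalk $H$ has dimension at most one. Let $E_0^\circ$ be the open torus orbit in $E_0$, minus the strict transform of $D$. The cohomology of $\psi_{F,\mu}$ on $E_0^\circ$, with or without compact supports, is the corresponding eigenspace in the cohomology of
$$\{x_1^5+x_2^8+x_3^9=1,\ x_1x_2x_3\neq0\}.$$
This surface is a Kummer cover of the complement of four general lines in $\mathbf P^2$. The eigenspace is the cohomology of a rank one local system with nontrivial monodromy around each of the four lines. For such a local system, $H^2_c\to H^2$ is an isomorphism of one-dimensional spaces. This map factors through $H$. Hence $H$ is spanned by a class with compact support in $E_0^\circ$, whose restriction to $E_0^\circ$ is nonzero. We conclude that for every $B$,
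\begin{equation}\label{eq_example}
\cG_\mu\neq0\quad\text{if and only if}\quad\mu\geq\frac{157+b_0}{360}.
\end{equation}
For $B=0$, this shows that $-\lambda$ is a root of $\beta_{\pi,0}$.

No monomial has weight $361$: the equation $72i+45j+40k=361$ forces $i\equiv3\pmod5$ and $j\equiv5\pmod8$, and $3\cdot72+5\cdot45>361$. Therefore
$$Q=\sum_j\frac{w_j}{360}x_j\frac{\partial f}{\partial x_j}-f$$
only involves monomials of weight $\geq362$. We have
$$\Big(s+\frac{157}{360}\Big)f^s=\sum_j\frac{w_j}{360}\,\partial_{x_j}(x_jf^s)-s\,t^{-1}(Qf^s).$$
Apply Proposition~\ref{prop_L} and \eqref{eq_example} to the divisors associated to the $x_j$, and to $Q$ if $Q\neq0$. We obtain $x_jf^s\in\cK_{f,\lambda}$, and also $Qf^s\in\cK_{f,\lambda+1}$, since $157+362>518$. As $s+\frac{157}{360}$ does not vanish at $-\lambda$, it follows that $f^s\in\cK_{f,\lambda}$. By Lemma~\ref{lem_lattices}i), the number $-\lambda$ is not a root of $b_f$.
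\end{eg}

\end{document}
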